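\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\binf}{\boldsymbol{\infty}}

\begin{document}

\title{Monotone valuations on convex functions:\\ a short proof of the representation formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cavallina and Colesanti found integral representations for the monotone, rigid motion invariant and m-continuous valuations on coercive convex functions which are either simple or homogeneous. We derive both results from one short argument, in which the epigraph is cut into thin horizontal layers and each layer is compared with a truncated cone.
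\end{abstract}

\tableofcontents

\section{Introduction}

This note gives a short proof of the two characterization theorems of Cavallina and Colesanti \cite{CC} for valuations on convex functions.

\medskip

Let $\K^n$ be the family of convex bodies, i.e.\ compact convex subsets of $\R^n$, including the empty set. A map $\sigma:\K^n\to\R$ is a \emph{valuation} if $\sigma(\emptyset)=0$ and
$$
\sigma(K\cup L)+\sigma(K\cap L)=\sigma(K)+\sigma(L)
$$
whenever $K,L,K\cup L\in\K^n$. Two classical results describe the valuations which increase with respect to inclusion. Those invariant under rigid motions are combinations of the intrinsic volumes $V_0,\dots,V_n$ (Hadwiger \cite{Hadwiger}), and those invariant under translations behave polynomially under dilations (McMullen \cite{McMullen}).

Analogues of Hadwiger's theorem are known for several spaces of functions; see \cite{LM} for a survey. Integrals of intrinsic volumes of level sets were characterized by Baryshnikov, Ghrist and Wright \cite{BGW} on definable functions, and by Colesanti and Lombardi \cite{CL} on quasi-concave functions. Both classes contain step functions with many steps, on which a valuation can be computed level by level. Such functions are not convex, and this is the source of the difficulty in the present setting.

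\medskip

As in \cite{CC}, we work in
$$
\C^n=\Big\{u:\R^n\to\R\cup\{\infty\}\ :\ u\mbox{ convex, lower semi-continuous, }\lim_{|x|\to\infty}u(x)=\infty\Big\}.
$$
This space contains the constant function $\binf$. For $K\in\K^n$ it also contains the indicatrix function $I_K$, equal to $0$ on $K$ and to $\infty$ elsewhere. We write $\dom(u)=\{u<\infty\}$, and use $\vee$ and $\wedge$ for the point-wise maximum and minimum. A \emph{valuation on $\C^n$} is a map $\mu:\C^n\to\R$ with $\mu(\binf)=0$ and
$$
\mu(u\vee v)+\mu(u\wedge v)=\mu(u)+\mu(v)
$$
whenever $u,v,u\wedge v\in\C^n$. It is called
\begin{itemize}
\item \emph{rigid motion (translation) invariant} if $\mu(u\circ\phi)=\mu(u)$ for all rigid motions (translations) $\phi$;
\item \emph{decreasing} if $u\ge v$ implies $\mu(u)\le\mu(v)$;
\item \emph{m-continuous} if $\mu(u_i)\to\mu(u)$ whenever $u_i\ge u_{i+1}\ge u$ for all $i\in\N$ and $u_i\to u$ point-wise in the relative interior of $\dom(u)$;
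\item \emph{simple} if $\mu(u)=0$ whenever $\dom(u)$ has empty interior;
\item \emph{$k$-homogeneous}, for $k\in\R$, if $\mu(u(\cdot/\lambda))=\lambda^k\mu(u)$ for all $u$ and all $\lambda>0$.
\end{itemize}

The results to be proved are Theorems 1.3 and 1.4 of \cite{CC}, stated there in more detail as Theorems 8.1 and 9.5.

\begin{theorem}[{\bf Cavallina--Colesanti}]\label{thm simple}
If $\mu$ is a simple, rigid motion invariant, decreasing and m-continuous valuation on $\C^n$, then
$$
\mu(u)=\int_{\dom(u)}f(u(x))\,dx\qquad\forall\,u\in\C^n,
$$
where $f:\R\to[0,\infty)$ is decreasing, right-continuous, and $\int_0^\infty t^{n-1}f(t)\,dt<\infty$.
\end{theorem}

\begin{theorem}[{\bf Cavallina--Colesanti}]\label{thm hom}
If $\mu\not\equiv0$ is a $k$-homogeneous, rigid motion invariant, decreasing and m-continuous valuation on $\C^n$, then $k\in\{0,\dots,n\}$ and
\begin{equation}\label{formula}
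\mu(u)=c+\int_\R V_k(\cl(\{u<t\}))\,d\nu(t)\qquad\forall\,u\in\C^n\setminus\{\binf\}.
\end{equation}
Here $\nu$ is a non-negative Radon measure on $\R$ with $\int_{(0,\infty)}t^k\,d\nu(t)<\infty$, and $c\ge0$ is a constant which vanishes if $k\ge1$. They are determined by the identity $\mu(t+I_K)=\big(c+\nu((t,\infty))\big)V_k(K)$, for $t\in\R$ and $K\in\K^n$.
\end{theorem}

The constant $c$ is absent from the original statement, but it is needed when $k=0$; see Remark \ref{rem statements}.

\medskip

In \cite{CC}, Theorem \ref{thm simple} is proved first, by Riemann sums over a special class of partitions. Theorem \ref{thm hom} is then obtained by induction on the dimension, in fifteen steps. These involve a regularization of $\mu$, the Brunn--Minkowski inequality, an auxiliary valuation on $\C^{n-1}$ and approximation by piece-wise linear functions. We know of no other proof in the literature. The argument below replaces all of this by one application of McMullen's theorem, and it treats the two results together.

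The idea is as follows. In both theorems, Hadwiger's result gives $\mu(t+I_K)=f(t)V_k(K)$. For $\min u<s<t$, the difference $\mu(u\vee s)-\mu(u\vee t)$ depends only on the layer of the epigraph of $u$ between the heights $s$ and $t$. This layer lies in the cylinder over $K_t=\{u\le t\}$, so the difference is at most
$$
\Delta=(f(s)-f(t))\,V_k(K_t).
$$
By convexity, the layer contains a truncated cone whose top is $K_t$ and whose bottom is a translate of $(1-\epsilon)K_t$, with $\epsilon$ of the order of $t-s$. Monotonicity shows that the loss in passing from the cylinder to the cone is at most $\Delta$, and also that it is $O(\epsilon)$. Neither bound is small once summed over all layers. However, the loss is a polynomial in the width of the cone, and this improves the two bounds to their product $O(\epsilon\Delta)$. Summation now gives \eqref{formula}.

\medskip

The initial use of Hadwiger's theorem comes from \cite[Section 5]{CC}; we repeat it, with proof, in Section \ref{sec densities}. Producing new valuations by adding a fixed convex set is a classical device (see \cite[Lemma 2.1]{LM}). Functional versions of McMullen's theorem are proved in \cite{CLP} and \cite{CLM2}. Cone functions and their relation to indicatrix functions are central in the work of Colesanti, Ludwig and Mussnig \cite{CLM1}. What we add is the estimate of Section \ref{sec cones} and its use, layer by layer, in Section \ref{sec results}.

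\section{Preliminaries}

We denote by $B$ the closed unit ball of $\R^n$, $n\ge1$, and by $\cl$ the closure. The words ``increasing'' and ``decreasing'' are meant in the weak sense.

\subsection{Convex bodies}

The intrinsic volume $V_k$ is a non-negative, increasing, rigid motion invariant valuation, and $V_k(\lambda K)=\lambda^kV_k(K)$ for $\lambda>0$. It is positive on bodies of dimension at least $k$. Moreover $V_0=1$ on non-empty bodies and $V_n$ is the Lebesgue measure. Apart from these facts, we quote only the next two theorems; see also \cite[Chapter 6]{Schneider}.

\begin{theorem}[{\bf Hadwiger} \cite{Hadwiger}]\label{Hadwiger}
An increasing, rigid motion invariant valuation on $\K^n$ is a linear combination of $V_0,\dots,V_n$.
\end{theorem}

\begin{theorem}[{\bf McMullen} \cite{McMullen}]\label{McMullen}
If $\sigma$ is an increasing, translation invariant valuation on $\K^n$ and $A\in\K^n$, then $\sigma(\lambda A)$ is a polynomial in $\lambda>0$.
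\end{theorem}

The latter is often stated in two parts: such a valuation is continuous, and a continuous translation invariant valuation is a sum of homogeneous ones of degrees $0,\dots,n$.

If $A,L,M$ and $L\cup M$ belong to $\K^n$, Minkowski addition satisfies
\begin{equation}\label{Minkowski}
(L+A)\cup(M+A)=(L\cup M)+A,\qquad (L+A)\cap(M+A)=(L\cap M)+A.
\end{equation}
Only the inclusion $\subseteq$ in the second identity needs a proof. Let $x=y+a=z+b$ with $y\in L$, $z\in M$ and $a,b\in A$. The segment $[y,z]$ is covered by the closed sets $L$ and $M$, so it contains a point $(1-\tau)y+\tau z$ of $L\cap M$. Adding $(1-\tau)a+\tau b\in A$ to this point gives $x$.

\subsection{The space $\C^n$}

A convex function $u:\R^n\to\R\cup\{\infty\}$ belongs to $\C^n$ exactly when all the sets $\{u\le t\}$, $t\in\R$, are compact. Hence, if $u\in\C^n$, then $u\vee t$ and $u+I_K$ are in $\C^n$ for all $t\in\R$ and $K\in\K^n$. If $u\ne\binf$, then $u$ attains a finite minimum, denoted by $m(u)$. A decreasing valuation on $\C^n$ is non-negative, because $u\le\binf$ for every $u$.

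\section{Geometric densities}\label{sec densities}

Rotation invariance, simplicity and homogeneity are used only in the following statement.

\begin{proposition}\label{prop density}
Let $\mu$ be as in Theorem \ref{thm hom}, or let $\mu$ be as in Theorem \ref{thm simple} and set $k=n$. Then $k\in\{0,\dots,n\}$, and there is a function $f:\R\to\R$ such that
\begin{equation}\label{density}
\mu(t+I_K)=f(t)\,V_k(K)\qquad\forall\,t\in\R,\ K\in\K^n.
\end{equation}
\end{proposition}

\begin{proof}
For fixed $t$, the map $K\mapsto\mu(t+I_K)$ is an increasing, rigid motion invariant valuation on $\K^n$. Theorem \ref{Hadwiger} provides numbers $f_j(t)$, called geometric densities in \cite{CC}, such that
$$
\mu(t+I_{\lambda K})=\sum_{j=0}^nf_j(t)V_j(K)\,\lambda^j\qquad\forall\,K\in\K^n,\ \lambda>0.
$$
If $\mu$ is simple, take $K$ of dimension $n-1$. The left-hand side vanishes, so $f_j\equiv0$ for $j<n$.

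If $\mu$ is $k$-homogeneous, take $K=B$. The left-hand side is a multiple of $\lambda^k$, so $f_j\equiv0$ for $j\ne k$. Were $k\notin\{0,\dots,n\}$, all the $f_j$ would vanish, and for every $u\ne\binf$ and $i\in\N$ we would have
$$
0\le\mu(u+I_{iB})\le\mu(m(u)+I_{iB})=0.
$$
By m-continuity this gives $\mu\equiv0$, which is excluded.
\end{proof}

\noindent{\bf Standing assumption.} \emph{From here to the end of Section \ref{sec layers}, $\mu$ is a translation invariant, decreasing and m-continuous valuation on $\C^n$ which satisfies \eqref{density} for some $k\in\{0,\dots,n\}$.}

\medskip

The function $f(t)=\mu(t+I_B)/V_k(B)$ is then non-negative, decreasing and, by m-continuity, right-continuous. Let $c=\lim_{t\to\infty}f(t)$ and let $\nu$ be the Lebesgue--Stieltjes measure of $-f$, so that
\begin{equation}\label{nu}
\nu((s,t])=f(s)-f(t)\quad\mbox{for $s<t$},\qquad f(t)=c+\nu((t,\infty)).
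\end{equation}
For $t>0$ we have $t+I_{tB}\ge|\cdot|$, whence $f(t)\,t^k\,V_k(B)\le\mu(|\cdot|)$. Therefore
\begin{equation}\label{c zero}
c=0\quad\mbox{if $k\ge1$.}
\end{equation}

\section{An estimate for truncated cones}\label{sec cones}

The next lemma is the main step of the proof.

\begin{lemma}\label{lemma cone}
There is a constant $C\ge0$, depending only on $k$, with the following property. Let $K\in\K^n$ contain the origin, let $s<t$ and let $0<\epsilon<1$. If $v\in\C^n$ satisfies $v\le t$ on $K$ and $v\le s$ on $(1-\epsilon)K$, then
$$
\mu(v)\ge f(s)V_k(K)-C\epsilon\,(f(s)-f(t))\,V_k(K).
$$
\end{lemma}

\begin{proof}
Set $A=\epsilon K$. For $L\in\K^n$ define
$$
w_L(x)=\min\{s+\theta(t-s)\ :\ 0\le\theta\le1,\ x\in L+\theta A\},
$$
with $\min\emptyset=\infty$. This function is convex, because $L$ and $A$ are. Since $0\in A$, the set $\{w_L\le r\}$ is empty for $r<s$, and for $r\ge s$ it equals $L+\theta A$ with $\theta=\min\{1,\frac{r-s}{t-s}\}$. Thus $w_L\in\C^n$, and
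\begin{equation}\label{sandwich}
s+I_{L+A}\le w_L\le t+I_{L+A},\qquad w_L\le s+I_L.
\end{equation}
By \eqref{Minkowski}, $w_L\wedge w_M=w_{L\cup M}$ and $w_L\vee w_M=w_{L\cap M}$ whenever $L\cup M$ is convex. Hence $L\mapsto\mu(w_L)$ is a valuation on $\K^n$, and it is increasing and translation invariant. By Theorem \ref{McMullen},
$$
q(\lambda)=f(s)V_k(A)\,\lambda^k-\mu\big(w_{(\lambda-1)A}\big),\qquad\lambda>1,
$$
is a polynomial.

Apply $\mu$ to \eqref{sandwich} with $L=(\lambda-1)A$, for which $L+A=\lambda A$. By \eqref{density} we obtain, for all $\lambda>1$,
\begin{align}
0\le q(\lambda)&\le(f(s)-f(t))\,V_k(A)\,\lambda^k,\label{size}\\
0\le q(\lambda)&\le f(s)\,V_k(A)\,\big(\lambda^k-(\lambda-1)^k\big).\label{degree}
\end{align}
By \eqref{degree}, $q$ belongs to the space of polynomials of degree less than $k$ (which is $\{0\}$ if $k=0$). On this finite-dimensional space both
$$
\sup_{\lambda>1}\frac{|p(\lambda)|}{\lambda^{k-1}}\qquad\mbox{and}\qquad\sup_{\lambda>1}\frac{|p(\lambda)|}{\lambda^{k}}
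$$
are norms, so the first is at most $C$ times the second, with $C$ depending only on $k$. Therefore \eqref{size} improves to
$$
q(\lambda)\le C\,(f(s)-f(t))\,V_k(A)\,\lambda^{k-1}.
$$
For $\lambda=1/\epsilon$ we have $V_k(A)\lambda^k=V_k(K)$ and $(\lambda-1)A=(1-\epsilon)K$, so this is the required inequality for the truncated cone $w_{(1-\epsilon)K}$.

Finally, for $0\le\theta\le1$, the convexity of $v$ gives $v\le(1-\theta)s+\theta t$ on the set
$$
(1-\theta)(1-\epsilon)K+\theta K=(1-\epsilon)K+\theta A.
$$
Hence $v\le w_{(1-\epsilon)K}$, and so $\mu(v)\ge\mu(w_{(1-\epsilon)K})$.
\end{proof}

\section{Characterization results}\label{sec results}

\subsection{Part one: summation over layers}\label{sec layers}

\begin{proposition}\label{prop main}
Under the standing assumption, formula \eqref{formula} holds with $c$ and $\nu$ as in \eqref{nu}.
\end{proposition}

\begin{proof}
Fix $u\in\C^n\setminus\{\binf\}$ and set
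$$
m=m(u),\qquad K_t=\{u\le t\},\qquad h(t)=V_k(\cl(\{u<t\})).
$$
The function $h$ is increasing and vanishes on $(-\infty,m]$. After a translation we may suppose that $u(0)=m$.

For $m\le s<t$, the functions $u\vee t$ and $(u\vee s)+I_{K_t}$ have point-wise minimum $u\vee s$ and point-wise maximum $t+I_{K_t}$, as one checks separately on $K_t$ and on its complement. The valuation property yields
\begin{equation}\label{layer}
\mu(u\vee s)-\mu(u\vee t)=\mu\big((u\vee s)+I_{K_t}\big)-f(t)V_k(K_t).
\end{equation}

\medskip
\noindent{\bf Claim 1.} \emph{For $m<s<t$,}
$$
\Big|\,\mu(u\vee s)-\mu(u\vee t)-\int_{(s,t]}h\,d\nu\,\Big|\le(C+k)\,\frac{t-s}{t-m}\,\nu((s,t])\,V_k(K_t).
$$

Let $\epsilon=\frac{t-s}{t-m}$ and $\Delta=\nu((s,t])V_k(K_t)=(f(s)-f(t))V_k(K_t)$. Since $s=\epsilon m+(1-\epsilon)t$ and $u$ is convex, $(1-\epsilon)K_t\subseteq K_s$. So Lemma \ref{lemma cone} applies to $K=K_t$ and $v=(u\vee s)+I_{K_t}$. We also have $v\ge s+I_{K_t}$, whence $\mu(v)\le f(s)V_k(K_t)$. Inserting these two bounds for $\mu(v)$ in \eqref{layer}, we get
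$$
(1-C\epsilon)\Delta\le\mu(u\vee s)-\mu(u\vee t)\le\Delta.
$$
For $s<r\le t$ we have $(1-\epsilon)K_t\subseteq\cl(\{u<r\})\subseteq K_t$, and therefore
$$
(1-k\epsilon)\Delta\le(1-\epsilon)^k\Delta\le\int_{(s,t]}h\,d\nu\le\Delta.
$$
The claim follows by comparing the last two displays.

\medskip
\noindent{\bf Claim 2.} \emph{For $T>m$,}
$$
\mu(u)-\mu(u\vee T)=\int_{(m,T]}h\,d\nu.
$$

Let $m<a<T$. Divide $(a,T]$ into $N$ intervals of equal length and add the corresponding inequalities of Claim 1:
$$
\Big|\,\mu(u\vee a)-\mu(u\vee T)-\int_{(a,T]}h\,d\nu\,\Big|\le\frac{C+k}{N}\cdot\frac{T-a}{a-m}\,\nu((a,T])\,V_k(K_T).
$$
As $N$ is arbitrary, the left-hand side is zero. Now let $a$ decrease to $m$. Then $u\vee a$ decreases to $u$, and the claim follows from m-continuity and monotone convergence.

\medskip
\noindent{\bf Claim 3.} \emph{$\mu(u\vee T)\to c$ as $T\to\infty$.}

\medskip
By \eqref{c zero}, either $c=0$ or $k=0$, so that $cV_k(K_T)=c$ for $T>m$. Thus \eqref{layer}, with $s=m$ and $t=T$, and \eqref{nu} give
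$$
\mu(u\vee T)-c=\big[\mu(u)-\mu(u+I_{K_T})\big]+\nu((T,\infty))\,V_k(K_T).
$$
The bracket tends to $0$ by m-continuity, since $u+I_{K_T}$ decreases to $u$. The last term lies between $0$ and $\int_{(T,\infty)}h\,d\nu$, because $K_T\subseteq\{u<r\}$ for $r>T$. This integral tends to $0$, as $\int_\R h\,d\nu\le\mu(u)<\infty$ by Claim 2 and the non-negativity of $\mu$.

\medskip
Letting $T\to\infty$ in Claim 2, we obtain \eqref{formula}.
\end{proof}

\subsection{Part two: homogeneous and simple valuations}

\begin{proof}[Proof of Theorems \ref{thm simple} and \ref{thm hom}]
In both cases Proposition \ref{prop density} shows that the standing assumption holds, with $k=n$ in the case of Theorem \ref{thm simple}. Proposition \ref{prop main} gives \eqref{formula}, and the choice $u(x)=|x|$ shows that
$$
V_k(B)\int_{(0,\infty)}t^k\,d\nu(t)=\mu(|\cdot|)-c<\infty.
$$
Together with \eqref{density}, \eqref{nu} and \eqref{c zero}, this proves Theorem \ref{thm hom}.

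If $k=n$, then $c=0$ and $f(t)=\nu((t,\infty))$. The boundary of a convex set has Lebesgue measure zero, so Tonelli's theorem gives
$$
\mu(u)=\int_\R\int_{\{u<t\}}dx\,d\nu(t)=\int_{\dom(u)}\nu((u(x),\infty))\,dx=\int_{\dom(u)}f(u(x))\,dx,
$$
all terms being zero for $u=\binf$. It also gives
$$
n\int_0^\infty t^{n-1}f(t)\,dt=\int_{(0,\infty)}t^n\,d\nu(t)<\infty.
$$
The other properties of $f$ were established in Section \ref{sec densities}, and Theorem \ref{thm simple} is proved.
\end{proof}

\begin{remark}
We used m-continuity only for decreasing sequences which converge at every point of $\R^n$. Both theorems therefore hold under this formally weaker continuity assumption.
\end{remark}

\begin{remark}\label{rem statements}
For $k=0$ the constant in \eqref{formula} cannot be omitted. Let $\mu(\binf)=0$ and $\mu(u)=1$ for all other $u$. If $u,v\ne\binf$ and $u\wedge v\in\C^n$, then for large $t$ the non-empty compact sets $\{u\le t\}$ and $\{v\le t\}$ have a convex union, so they meet and $u\vee v\ne\binf$. Hence $\mu$ is a valuation. It is rigid motion invariant, decreasing, m-continuous and $0$-homogeneous. But the integral in \eqref{formula} equals $\nu((m(u),\infty))$, which tends to $0$ as $m(u)\to\infty$; so $c=1$.

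Two further points concern the wording of \cite{CC}. The function $f$ is called left-continuous in Theorem 1.3 there and right-continuous in Theorem 8.1; the latter is what m-continuity forces. The integrability conditions are also printed in more than one form, and we have used those of the introduction of \cite{CC}, which are the ones equivalent to the finiteness of the integrals (see \cite[Section 6]{CC}).
\end{remark}

\end{document}
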